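\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact fringe law for a Dirac cone pair in St\"uckelberg interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The St\"uckelberg fringes of two gapped Dirac cones are known to be shifted by a geometric phase when the two tunneling events are well separated. We prove an exact law for the dark fringes that holds for any force, gap and cone separation. The transition probability vanishes if and only if the Berry phase of the trajectory cancels, modulo $2\pi$, a phase $\Omega$ that depends only on the spectrum and the force. We express $\Omega$ through an Airy-kernel determinant and show that it increases strictly with the inverse force. Hence the dark fringes of two isospectral cone pairs either coincide or strictly alternate. Given the spectrum, a single dark fringe determines the Berry phase and all eigenstates, up to a global rotation. The law accounts for every dark fringe of every two-band Hamiltonian quadratic in momentum.
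\end{abstract}

\maketitle

\textit{Introduction.} The topology of a Bloch band can change while its spectrum stays the same, as when the mass of one Dirac cone in a pair is reversed \cite{Haldane}. Cold atoms can probe such cones through Bloch oscillations and inter-band tunneling \cite{Tarruell}. Lim, Fuchs and Montambaux (LFM) \cite{LFM14,LFM15} found that a particle driven through two cones ends in the upper band with probability
\begin{equation}\label{LFM}
P_f\simeq 4P(1-P)\sin^2\!\Big(\varphi_S+\frac{\varphi_{dyn}+\Delta\varphi}{2}\Big).
\end{equation}
Here $P=e^{-2\pi\delta}$ is the Landau-Zener (LZ) probability, $\varphi_S=\pi/4+\delta(\ln\delta-1)+\arg\Gamma(1-i\delta)$ is the Stokes phase, $\varphi_{dyn}$ is the dynamical phase, and $\Delta\varphi$ is geometric.

Equation (\ref{LFM}) assumes independent tunneling events. The rigorous treatments of interfering crossings are also asymptotic \cite{JMP,CdV,WZ}, and the solution of the parabolic model by Heun functions \cite{Kam} does not give a fringe condition in closed form. It is therefore not clear whether the geometric phase still organizes the fringes at strong force or near the merging of the cones. In this Letter we show that it does so exactly.

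As an illustration, take $h>0$, any real $s$, and
\begin{align*}
H_{\rm eq}&=(p^2-s)\sigma_z+\sqrt h\,\sigma_y,\\
H_{\rm opp}&=(p^2-\sqrt{s^2+h})\sigma_z+vp\,\sigma_x,
\end{align*}
with $v^2=2\sqrt{s^2+h}-2s$. They describe equal and opposite masses and have identical spectra. Lower the force from infinity and record each value at which $P_f=0$. We find that these dark forces belong to $H_{\rm opp}$, $H_{\rm eq}$, $H_{\rm opp},\dots$ in strict alternation, and that they occur when one and the same function of the force equals $\pi,2\pi,3\pi,\dots$. The half-fringe shift under mass inversion is thus exact.

Our tool is the second Painlev\'e equation. Its Lax operator \cite{FN} is the double cone Hamiltonian, and LZ scattering has been used to obtain its connection formulas \cite{IK,FIKN,Sinitsyn}. We also use its decaying solutions \cite{AS,SA} and their determinant representation \cite{TW}. These ingredients are known. To our knowledge the fringe law, the exact Stokes phase and the monotonicity statements behind them are new.

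We first describe the Hamiltonians that share a spectrum and state the law. We then find all dark Hamiltonians, follow them as the force varies, and recover Eq.~(\ref{LFM}) as a limit. Cones with unequal gaps are treated last.

\textit{Double cone Hamiltonian.} Along a straight trajectory with momentum $p$, consider
\begin{equation}\label{H}
H(p)=\vec d\cdot\vec\sigma,\qquad \vec d=(vp,\;M,\;p^2-\Delta).
\end{equation}
All eight interferometers of LFM take this form after a fixed pseudospin rotation and a choice of units. Indeed each component of their $\vec d$ is even or odd in $p$, so the linear term is orthogonal to the other two. For example, opposite chiralities with a constant mass and a diagonal trajectory give $v=c_yF_y/F_x$. With opposite masses and a parallel trajectory, $v=c_x$ and $M=-c_yp_y$.

The energies are $\pm E$, where
\begin{gather}
E^2=(p^2-s)^2+h,\nonumber\\
s=\Delta-\frac{v^2}{2},\qquad h=M^2+sv^2+\frac{v^4}{4}.\label{spec}
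\end{gather}
For $s>0$ there are two valleys at $p=\pm\sqrt s$, with gap $2\sqrt h$. For $s\le0$ they have merged, and $h$ may be negative. We use $(s,v,M)$ as coordinates. The pairs $\pm(v,M)$ are related by a rotation about $z$.

Let $h>0$. The unit vector $\vec n=\vec d/E$ traces a closed curve that starts and ends at the north pole. We define $\varphi_g=-\gamma$ as the Berry phase \cite{Berry} of the lower band along this curve. For $M\ne0$,
\begin{equation}\label{gamma}
\gamma=\frac12\int_{-\infty}^\infty(1-n_z)\frac{vM\,dp}{v^2p^2+M^2}\pmod{2\pi}.
\end{equation}
For $M=0$ the curve is a great circle and $\gamma=\pi$. Since $0\le1-n_z\le2$, with strict inequalities if $M\neq0$, we have $\gamma\in2\pi\mathbb Z$ exactly when $v=0$, and $0<\gamma<\pi$ when $v,M>0$.

For any vector field $Z$ on parameter space, the variation of the solid angle gives
\begin{equation}\label{var}
Z\gamma=\frac12\int\vec n\cdot(\partial_p\vec n\times Z\vec n)\,dp .
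\end{equation}
The Hamiltonians with a given spectrum $(s,h)$ form one closed loop in the $(v,M)$ plane. This loop is an orbit of
\begin{equation}
X=\partial_Mh\,\partial_v-\partial_vh\,\partial_M=2M\partial_v-2v\Delta\,\partial_M .
\end{equation}
One checks that $X\vec d=2\vec k\times\vec d$, with $\vec k=-(v,0,p)$. Equation (\ref{var}) then gives $X\gamma=-\int\vec k\cdot\partial_p\vec n\,dp$. After an integration by parts, and a direct evaluation for $Z=\partial_s$,
\begin{equation}\label{Xgamma}
X\gamma=\int(1-n_z)\,dp>0,\qquad \partial_s\gamma=\frac{vM}{2}\int\frac{dp}{E^3}.
\end{equation}
So $\gamma$ increases strictly along the loop. It grows by exactly $2\pi$ between the two points with $v=0$. \textit{The spectrum and the Berry phase therefore determine $H$ up to a fixed rotation}, and every Berry phase occurs.

\textit{Time-dependent Hamiltonian.} A force $F>0$ gives the equation $iF\partial_p\psi=H\psi$, with $\hbar=1$. Put $t=\lambda p$ and $\lambda=F^{-1/3}$. This is the problem at unit force with
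\begin{equation}\label{scale}
(s,v,M,h)\to(\lambda^2s,\lambda v,\lambda^2M,\lambda^4h).
\end{equation}
The Berry phase is unchanged. We write all formulas for $F=1$ and restore the force through Eq.~(\ref{scale}).

In the adiabatic basis the inter-band coupling has norm $|\partial_t\vec n|/2$. On any interval where $E>0$, the propagator $U$ thus differs from the adiabatic one by at most half the length of the curve $\vec n(t)$. We call this the length bound. Here
\begin{equation}\label{speed}
|\partial_t\vec n|=\frac{|(2Mt,\,-v(t^2+\Delta),\,-vM)|}{E^2}.
\end{equation}
Both this speed and $E-t^2+s$ are $O(t^{-2})$. With $\theta(t)=t^3/3-st$, the limit
\begin{equation}
S=\lim_{T\to\infty}e^{i\theta(T)\sigma_z}U(T,-T)e^{-i\theta(-T)\sigma_z}
\end{equation}
therefore exists, and $P_f=|S_{12}|^2$.

To state the result, set $x=-2^{2/3}s$ and $a(y)={\rm Ai}(x+y)$. Let $K$ be the positive operator on $L^2(0,\infty)$ with kernel $\int_0^\infty a(y+r)a(y'+r)dr$. Since $\partial_xK=-|a\rangle\langle a|$, the determinant $\tau=\det(1+\kappa^2K)$ satisfies
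\begin{equation}\label{hk}
h_\kappa(s)\equiv\partial_s\ln\tau=2^{2/3}\langle a|(\kappa^{-2}+K)^{-1}|a\rangle .
\end{equation}
We show below that $h_\kappa(s)=h$ has a unique root $\kappa>0$ for every $h>0$. With this $\kappa$, define an exact dynamical phase and an exact Stokes phase,
\begin{align}
\varphi_D&=\int_{-\infty}^\infty(E-t^2+s)\,dt,\label{phiD}\\
\Sigma&=\frac1{16}\int_{-\infty}^s\!ds'\int_{-\infty}^\infty\!\frac{h_\kappa''(s')\,dt}{[(t^2-s')^2+h_\kappa(s')]^{3/2}}.\label{Sigma}
\end{align}
Both depend only on the spectrum and the force, and $\varphi_D\propto1/F$.

\textit{Theorem.} Let $h>0$ and $\Omega=\varphi_D+2\Sigma$.

(a) At every force,
\begin{equation}\label{law}
P_f=0\iff\Omega+\varphi_g\in2\pi\mathbb Z .
\end{equation}

(b) $\Omega$ increases strictly with $1/F$, from $0$ to $\infty$. Taking $\gamma\in(0,2\pi]$, there is exactly one dark force $F_n$ for each $n=0,1,\dots$, given by $\Omega(F_n)=\gamma+2\pi n$.

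(c) Near a dark force, with $\partial_\kappa\ln\tau>0$ evaluated at $F_n$,
\begin{equation}\label{curv}
P_f=(\pi\,\partial_\kappa\ln\tau)^2\,(F/F_n-1)^2\,[1+o(1)].
\end{equation}

(d) No other two-band Hamiltonian of degree two in $p$ has a dark force, apart from the uncoupled case $v=M=0$.

\textit{St\"uckelberg theory along the Painlev\'e flow.} We need to know that the dark Hamiltonians constructed below are the only ones. This follows from an exact form of Eq.~(\ref{LFM}), which is in essence the computation of Its and Kapaev \cite{IK} (see also Ref.~\cite{Sinitsyn}). We derive it in our notation in three steps.

\textit{(i) Invariance.} Move the parameters along $\partial_s+X$:
\begin{equation}\label{flow}
v'=2M,\qquad M'=-2sv-v^3,\qquad h'=v^2 .
\end{equation}
Then $u=2^{-2/3}v$ obeys the Painlev\'e equation $u_{xx}=xu-2u^3$. Solutions exist for all $s$, because $v^2\le2|s|+2\sqrt{s^2+h}$.

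Along the flow, $\vec d\,'-\partial_t\vec k=2\vec k\times\vec d$. This is the compatibility condition of $i\partial_t\psi=H\psi$ and $i\partial_s\psi=\vec k\cdot\vec\sigma\,\psi$. Let $V(t)$ propagate the second equation from $s_1$ to $s_2$. Then
\[
U_{s_2}(T,-T)=V(T)\,U_{s_1}(T,-T)\,V(-T)^{-1}.
\]
An integration by parts gives $V(t)=e^{it(s_2-s_1)\sigma_z}+O(1/|t|)$. These phases cancel the change of $\theta$, so $S$ is constant along the flow.

\textit{(ii) Coordinates at $s\to\infty$.} For $s>0$ put $z=\frac43s^{3/2}$ and
\[
g=\frac{M+i\sqrt s\,v}{2s^{1/4}}=\sqrt\delta\,e^{i\chi}.
\]
Along the flow,
\[
\Big(\frac h{\sqrt s}+\frac{vM}{4s^{3/2}}\Big)'=-\frac38\Big(\frac{v^4}{s^{3/2}}+\frac{vM}{s^{5/2}}\Big).
\]
Since $|vM|\le h/(2\sqrt s)$, Gronwall's inequality shows that $h/\sqrt s$, and hence $g$, stays bounded as $s\to\infty$. Equation (\ref{flow}) becomes
\[
\frac{dg}{dz}=ig-\frac{\bar g+16({\rm Im}\,g)^3}{6z}.
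\]
The substitution $w=g+(i\bar g+2g^3-6|g|^2\bar g+\bar g^3)/(12z)$ turns this into
\[
\frac{dw}{dz}=iw+\frac{i|w|^2w}{z}+O(z^{-2}),
\]
where the remainder is $C^1$-uniform on bounded sets.

The variable $\zeta=w\exp[-i(z+|w|^2\ln12z)]$ then obeys an equation whose right side and first derivatives are $O(z^{-2}\ln^2z)$. This is integrable, so the equation can be solved both to and from $z=\infty$. For each fixed $s$, the map $(v,M)\mapsto\zeta_*=\lim\zeta$ is therefore a diffeomorphism of the plane, and it fixes the origin. The flow and the twist $w\mapsto\zeta$ preserve area, and the Jacobian of $g\mapsto w$ tends to one. With $\delta_*=|\zeta_*|^2$, this gives
\begin{equation}\label{area}
|dv\wedge dM|=2\,|d\delta_*\wedge d\arg\zeta_*| .
\end{equation}

\textit{(iii) Evaluation at $s\to\infty$.} Write $t=\pm\sqrt s+ys^{-1/4}$. In the windows $|y|\le R$, the generator $s^{-1/4}H$ differs by $o(1)$ from the LZ Hamiltonian $\pm2y\sigma_z\pm2\,{\rm Im}g\,\sigma_x+2\,{\rm Re}g\,\sigma_y$. With dynamical phases removed, its scattering matrix in the diabatic basis is \cite{Zener,SAN}
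\[
N_\pm=\begin{pmatrix}\sqrt P&\pm c_\pm\sqrt{1-P}\\ \mp\bar c_\pm\sqrt{1-P}&\sqrt P\end{pmatrix},
\]
where $c_\pm=-ie^{\pm i(\chi-\varphi_S)}$.

Outside the windows, $\vec n$ is within $O(1/R)$ of a pole. Equation (\ref{speed}) gives $|\partial_t\vec n|\le Cs^{-1/4}(|t|-\sqrt s)^{-2}$, so the curve there has length $O(1/R)$. By the length bound, only dynamical phases accumulate, up to $O(1/R)$.

Let $\varphi_{dyn}=2\int_{-\sqrt s}^{\sqrt s}E\,dt$. Taking $s\to\infty$ and then $R\to\infty$, we find that $P_f$ is the limit of
\[
\big|(N_+e^{i\sigma_z\varphi_{dyn}/2}N_-)_{12}\big|^2=4P(1-P)\sin^2\!\Big(\varphi_S+\frac{\varphi_{dyn}}2-\chi\Big).
\]
Splitting the integrals near $t=\pm\sqrt s$ shows that both $\varphi_{dyn}$ and $\varphi_D$ equal
\begin{equation}\label{dyn}
2z+2\delta\ln(12z/\delta)+2\delta+o(1).
\end{equation}
Together with step (i), this gives for all parameters
\begin{gather}
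P_f=4P_*(1-P_*)\sin^2\Phi_*,\qquad P_*=e^{-2\pi\delta_*},\nonumber\\
\Phi_*=\pi/4+\arg\Gamma(1-i\delta_*)-\arg\zeta_* .\label{exact}
\end{gather}
In particular, \textit{at fixed $s$ each $\delta_*>0$ carries exactly two dark points $(v,M)$.}

\textit{Dark Hamiltonians.} We use two published facts. First, for real $\kappa$,
\begin{equation}\label{u}
u(x)=\kappa\,[(1+\kappa^2K)^{-1}a](0)
\end{equation}
solves $u_{xx}=xu-2u^3$, behaves as $\kappa{\rm Ai}(x)$ for $x\to+\infty$, and satisfies $u^2=\partial_x^2\ln\tau$. This is the Tracy-Widom representation \cite{TW}, with the kernel multiplied by $-\kappa^2$. Second, for $x\to-\infty$ this solution oscillates with amplitude $[\pi^{-1}\ln(1+\kappa^2)]^{1/2}(-x)^{-1/4}$ \cite{SA,FIKN,DaiHu}.

Let $v=2^{2/3}u$ and $M=v'/2$ be the corresponding trajectory of Eq.~(\ref{flow}). As $s\to-\infty$, $v$, $M$ and their $\kappa$-derivatives decay faster than exponentially. Integrating $h'=v^2$ thus gives $h=h_\kappa(s)$. The second fact gives
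\begin{equation}\label{deltak}
\delta_*=\frac1{2\pi}\ln(1+\kappa^2).
\end{equation}

For $s<0$ we have $E\ge t^2+|s|$ on this trajectory. By Eq.~(\ref{speed}), the whole curve $\vec n(t)$ has length $O(|M|/|s|+|v|/\sqrt{|s|})$, which tends to zero as $s\to-\infty$. The length bound and the invariance of $S$ give $P_f=0$ for all $s$. By Eq.~(\ref{deltak}), the values $\pm\kappa$ supply both dark points for each $\delta_*>0$. Hence \textit{Eq.~(\ref{u}) gives all dark Hamiltonians of the form (\ref{H})}.

The key property of this family follows from Eq.~(\ref{hk}):
\begin{equation}\label{mono}
\partial_\kappa h_\kappa=2^{5/3}\kappa\,\|(1+\kappa^2K)^{-1}a\|^2>0\qquad(\kappa>0).
\end{equation}
Also $h_\kappa\to0$ as $\kappa\to0$. As $\kappa\to\infty$, $\delta_*\to\infty$, so by step (ii) the point $(v,M)$ leaves every bounded set and $h_\kappa\to\infty$. Each isospectral loop with $h>0$ therefore contains exactly one dark pair $\pm(v,M)$. For $h\le0$ there is none, apart from $v=M=0$.

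It remains to compute the Berry phase of the dark pair. Since $n_z=(t^2-s-v^2/2)/E$, along the flow
\[
\varphi_D'=\partial_s\varphi_D+v^2\partial_h\varphi_D=\int(1-n_z)\,dt=X\gamma .
\]
Using Eq.~(\ref{Xgamma}) and $h''=4vM$, we obtain
\[
(\gamma-\varphi_D)'=\partial_s\gamma=\frac{h''}{8}\int\frac{dt}{E^3}.
\]
Both $\gamma$ and $\varphi_D$ tend to zero as $s\to-\infty$. The continuous branch of $\gamma$ on the dark trajectory is thus $\varphi_D+2\Sigma=\Omega$. A Hamiltonian is determined on its loop, up to the sign of $(v,M)$, by its Berry phase. It is therefore dark exactly when $\gamma=\Omega$ modulo $2\pi$. This proves (a).

\textit{Force dependence.} The scaling (\ref{scale}) is generated by
\[
D=2s\partial_s+v\partial_v+2M\partial_M,\qquad Dh=4h,\quad D\gamma=0 .
\]
As $\ln\lambda$ varies, the dark point of the scaled spectrum moves with a velocity $Y$ tangent to the dark surface. Hence $Y=2s(\partial_s+X)+c\,\partial_\kappa$ for some $c$. The vectors $Y$ and $D$ change $s$ and $h$ at the same rates, so $Y-D=\mu X$ for some $\mu$.

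Apply $\omega(\partial_\kappa,\cdot)$ to this identity, with $\omega=dv\wedge dM$. Since $\omega(\partial_\kappa,X)=-\partial_\kappa h$, we get
\[
\mu=\frac{W}{\partial_\kappa h},\qquad W=2M\partial_\kappa v-v\partial_\kappa M+2s\,\partial_\kappa h .
\]
Combinations of this type are familiar from the theory of tau functions \cite{ILP}. Differentiating with Eq.~(\ref{flow}),
\[
W'=(2sv+v^3)\partial_\kappa v+2M\partial_\kappa M+2\partial_\kappa h=3\partial_\kappa h .
\]
Because $W\to0$ as $s\to-\infty$,
\[
W=3\,\partial_\kappa\ln\tau=6\kappa\,{\rm Tr}\,[K(1+\kappa^2K)^{-1}]>0 .
\]
Now $d\Omega/d\ln\lambda=Y\gamma=\mu X\gamma$, that is,
\begin{equation}\label{slope}
\frac{d\Omega}{d\ln(1/F)}=\frac{\partial_\kappa\ln\tau}{\partial_\kappa h_\kappa}\int(1-n_z)\,dt>0 .
\end{equation}

For the two end points, fix the unscaled spectrum $(s,h)$. As $\lambda\to0$, Eq.~(\ref{hk}) gives $\kappa=O(\lambda^2)$. For small $\kappa$, $u$ and $u_x$ have the signs of ${\rm Ai}$ and ${\rm Ai}'$ on $x\ge-1/2$. Thus $v,M>0$ on the dark trajectory up to $\lambda^2s$, and $0<\Omega<\pi$. After undoing the scaling, the dark point has $v=O(\lambda)$ and tends to $(0,\sqrt h)$. So $\Omega\to0$.

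As $\lambda\to\infty$, follow the dark trajectory over $\lambda^2(s-\epsilon)\le s'\le\lambda^2s$. There $v^2\le C\lambda^2$ and $M^2\le C\lambda^4$. Since $h_\kappa'=v^2$, we have $h_\kappa(s')\ge\lambda^4h/2$ for a small fixed $\epsilon$. Then
\[
\frac{d}{ds'}\arg(M+i\lambda v)=\lambda\,\frac{2h_\kappa(s')+v^4/2}{M^2+\lambda^2v^2}\ge C'\lambda
\]
with $C'>0$, so the number of zeros of $v$ diverges. The phase $\gamma$ meets $2\pi\mathbb Z$ exactly at these zeros. It always crosses upward, because $\gamma'=X\gamma>0$ there. Hence $\Omega\to\infty$, which proves (b).

On the dark surface $\Phi_*$ is constant, so $\partial_\kappa\Phi_*=Y\Phi_*=0$. Equation (\ref{area}) then gives $|X\Phi_*|=\partial_\kappa h/(2\partial_\kappa\delta_*)$. Therefore
\[
|D\Phi_*|=\mu|X\Phi_*|=\frac{W}{2\partial_\kappa\delta_*}.
\]
By Eq.~(\ref{deltak}), $\sqrt{P_*(1-P_*)}=\kappa/(1+\kappa^2)=\pi\partial_\kappa\delta_*$. The amplitude in Eq.~(\ref{exact}) thus has slope $\pi W$ in $\ln\lambda$, or $\pi\partial_\kappa\ln\tau$ in $\ln F$. This proves (c).

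\textit{St\"uckelberg and diabatic limits.} Let $s\to\infty$ at fixed $\kappa$. Outside the two tunneling windows, $1-n_z$ tends to $2$ between the cones and to $0$ elsewhere. The windows contribute $o(1)$ to Eq.~(\ref{gamma}). Modulo $2\pi$,
\[
\varphi_g=-2\chi+o(1)=-2\tan^{-1}(v\sqrt\Delta/M)+o(1),
\]
which is the shift $\Delta\varphi$ of LFM. Equation (\ref{dyn}) gives $\varphi_D-\varphi_{dyn}\to0$. Since $\Phi_*\in\pi\mathbb Z$ on the dark trajectory, $\Sigma\to\varphi_S(\delta_*)$ modulo $\pi$. Each term of Eq.~(\ref{law}) thus reduces to its counterpart in Eq.~(\ref{LFM}).

For $\kappa\to0$ at fixed $s$, Eq.~(\ref{u}) gives $M{\rm Ai}(x)+2^{-1/3}v{\rm Ai}'(x)=0$ to leading order. This is the zero of the first-order diabatic amplitude of Ref.~\cite{LFM14}.

\textit{General quadratic Hamiltonians.} Up to a scalar term, a shift of $p$, a rotation and a choice of units, any two-band Hamiltonian of degree two in $p$ is
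\[
H=(t^2-\Delta)\sigma_z+(vt+M_1)\sigma_x+M\sigma_y .
\]
Let $\ell=vM_1$. If $\ell=0$, a rotation about $z$ returns us to Eq.~(\ref{H}). If $\ell\ne0$ the spectrum is asymmetric, as for two cones with unequal gaps, and $E=t^2-s+\ell/t+O(t^{-2})$.

The lower band corresponds to the formal solution $t^{i\ell}e^{i\theta(t)}[(0,1)^T+O(1/t)]$. We take the branch of $t^{i\ell}$ that is continuous through the upper half-plane. This solution decays in the sectors $0<\arg t<\pi/3$ and $2\pi/3<\arg t<\pi$. A solution that decays in one sector keeps its asymptotic form in the two adjacent ones \cite{Wasow}. There are therefore solutions $\psi_R$ and $\psi_L$ with this form in $-\pi/3<\arg t<2\pi/3$ and in $\pi/3<\arg t<4\pi/3$, respectively.

The condition $P_f=0$ means that $\psi_L$ is a multiple of $\psi_R$. Comparing them on the ray $\arg t=\pi/2$ gives $\psi_L=\psi_R$. On the real axis their conserved norms are $e^{-\pi\ell}$ and $1$, so $\ell=0$. Together with the case $h\le0$ above, this proves (d). For instance, the flux-tuned toy model of Ref.~\cite{LFM14} has no exactly dark fringe for $0<\beta<\pi/2$. Table~\ref{tab} collects the cases.

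\begin{table}
\caption{Dark fringes of all coupled two-band Hamiltonians of degree two in momentum. The first three rows have $\ell=0$ and $h>0$, and $n=0,1,2,\dots$}\label{tab}
\begin{tabular}{l|c|c}
\hline
Case & $-\varphi_g$ & Dark forces\\
\hline
$v=0$ & $2\pi$ & $\Omega=(2n+2)\pi$\\
$M=0$ & $\pi$ & $\Omega=(2n+1)\pi$\\
$vM\ne0$ & $\gamma\in(0,2\pi)$ & $\Omega=\gamma+2\pi n$\\
$\ell=0$, $h\le0$ & -- & none\\
$\ell\ne0$ & -- & none\\
\hline
\end{tabular}
\end{table}

\textit{Conclusion.} Equations (\ref{law}) and (\ref{slope}), with the phases (\ref{phiD}) and (\ref{Sigma}), replace the St\"uckelberg approximation for the dark fringes by an exact law. Two isospectral cone pairs with different Berry phases share no dark force, and their dark forces strictly alternate. If the spectrum is known, any one dark force gives $\varphi_g=-\Omega(F_n)$ modulo $2\pi$. No fringe counting and no weak-force extrapolation are needed. Following $\varphi_g$ as a function of the transverse momentum then gives the Berry flux of the cone pair, provided $h>0$ throughout.

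The law concerns a single momentum trajectory and a complete sweep in the quadratic model. It does not include lattice corrections or averaging over a Fermi sea. Whether an analogous law holds for a full lattice Hamiltonian remains open.

\end{document}
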